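\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\dotp}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{A short proof of the quantum lower bound\\ for non-smooth convex optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
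\maketitle

\begin{abstract}
Gradient descent finds an $\eps$-approximate minimum of a $G$-Lipschitz convex function on a ball of radius $R$ with $O((GR/\eps)^2)$ queries to the function and its subgradient. Garg, Kothari, Netrapalli, and Sherif showed that quantum algorithms need $\Omega((GR/\eps)^2)$ queries, already in dimension $\tO((GR/\eps)^4)$. To reach this dimension they rely on the wall function of Bubeck, Jiang, Lee, Li, and Sidford.

We give a short, self-contained proof of their theorem, with the same dimension bound. The hard instance is Nemirovski's function with its offsets measured in a norm that depends on the hidden vectors. There is no separate wall, and a single lemma, with no case analysis, handles every query in $\R^n$ as well as the final output.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Gradient descent learns about a function one gradient at a time, and each gradient tells it where to look next. A quantum computer can ask for gradients at many points in superposition, so one might hope that it needs fewer steps. For non-smooth convex functions in high dimension, Garg, Kothari, Netrapalli, and Sherif~\cite{GKNS21a} proved that it does not. The purpose of this paper is to give a simpler proof of that result.

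\subsection{First-order convex optimization}

We write $\norm{\cdot}$ for the Euclidean norm, $B(\vec 0,R)$ for the closed ball of radius $R$ about the origin, and $[k]$ for $\{1,\ldots,k\}$.

\begin{problem}[First-order convex minimization]\label{prob:main}
We are given $n,G,R,\eps$ and black-box access to a convex function $f:\R^n\to\R$ that is $G$-Lipschitz on $B(\vec 0,R)$. A query at any $x\in\R^n$ returns $f(x)$ and a subgradient $g(x)$ of $f$ at $x$. The task is to output a point of $B(\vec 0,R)$ at which $f$ is within $\eps$ of its minimum over that ball.
\end{problem}

As in \cite{GKNS21a}, an algorithm has to work for every valid choice of $g$. Projected subgradient descent solves the problem with $O((GR/\eps)^2)$ queries in every dimension, and in high dimension this is optimal classically~\cite{NY83,Bub15}.

\subsection{Quantum algorithms for first-order convex minimization}

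We prove the main theorem of \cite{GKNS21a} in the following explicit form.

\begin{restatable}[Quantum lower bound]{theorem}{QLB}\label{thm:main}
Let $G,R>0$ and $0<\eps\le GR/5$. Let $k\defeq\lfloor (GR/(5\eps))^2\rfloor$ and $n\ge 33k^2\ln(4k)$. There is a family of $G$-Lipschitz convex functions on $\R^n$, each with a subgradient oracle, such that every quantum algorithm making fewer than $k$ queries solves \Cref{prob:main} with probability at most $1/(16k)$ on some member of the family.
\end{restatable}

Thus $\Omega((GR/\eps)^2)$ quantum queries are needed in dimension $n=\tO((GR/\eps)^4)$.\footnote{The restriction on $\eps$ loses nothing. For $GR/5<\eps<GR$ the asymptotic claim only says that some query is needed, which the two functions $\pm Gx_1$ show. For $\eps\ge GR$ the origin is always a solution.}

To explain the proof, let $G$ and $R$ be constants and let $v_1,\ldots,v_k$ be random orthonormal vectors. Consider a function of the form
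\begin{equation}\label{eq:template}
  f(x)=\max_{i\in[k]}\bigl\{\dotp{v_i}{x}+(k+1-i)\gamma\,N(x)\bigr\},
\end{equation}
where $N$ is a norm. The offsets $(k+1-i)\gamma N(x)$ have to meet two requirements.
\begin{enumerate}
\item They must force the vectors to be discovered in order. If $z$ is the part of $x$ orthogonal to the known vectors, then the unknown vectors have inner products about $\norm{z}/\sqrt n$ with $x$. The gap $\gamma N(x)$ between consecutive offsets has to exceed this noise.
\item They must leave $f$ negative at $\tilde x\defeq-\frac1{\sqrt k}\sum_i v_i$. For this we need $k\gamma N(\tilde x)\lesssim 1/\sqrt k$.
\end{enumerate}
With the Euclidean norm we have $N(\tilde x)=1$, and the two requirements force $n\gtrsim k^3$. This is essentially the first construction in \cite{GKNS21a}, which gives $n=\tO(1/\eps^6)$.

We instead let $N(x)$ be the largest inner product of $x$ with a vector of the unit ball that is nearly orthogonal to every $v_i$. The direction of $z$ is very likely to be such a vector, so we still have $N(x)\ge\norm z$. But now $N(\tilde x)=O(1/\sqrt k)$, so we can afford $\gamma=1/k$, and $n\approx k^2$ suffices. Although $N$ depends on all the $v_i$, evaluating it is unlikely to reveal a new one. The reason is that the maximizer computed from the known vectors is very likely to satisfy the unknown constraints already.

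\subsection{Related work}

Using offsets to reveal hidden vectors in order goes back to Nemirovski~\cite{Nem94}. Offsets proportional to the Euclidean norm appear in \cite{GKNS21a}. The quantum part of our proof is the hybrid argument of Bennett, Bernstein, Brassard, and Vazirani~\cite{BBBV97}, applied to truncated oracles as in \cite{GKNS21a,GKNS21b}. Our contribution is the hard instance and its analysis.

The step from dimension $k^3$ to $k^2$ is due to Bubeck, Jiang, Lee, Li, and Sidford~\cite{BJLLS19}, in the setting of parallel algorithms. They take the maximum of Nemirovski's function and a \emph{wall}, obtained by extending $2\norm{x}^{1+\alpha}$ convexly from a non-convex set of points nearly orthogonal to the $v_i$. The proof in \cite{GKNS21a} imports three properties of this wall, including a formula for it as a nested optimization problem. It then argues separately about queries with $\norm z$ above and below a threshold.

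Variants of the wall have since been used by Menart, Nikolov, and Shamir~\cite{MNS26} for memory-constrained optimization, and by Nie, Shyam, and Bullins~\cite[Section 5.2]{NSB26} for parallel optimization in $\ell_p$ geometries. The latter is the closest to our construction. Up to an additive constant, their wall is a maximum of linear functions whose slopes have capped inner products with hidden directions, and they also consider its truncations. So the idea behind our norm $N$ is already present there. As in \cite{BJLLS19}, they use it as a separate piece of the objective, which takes over when the unexplored part of the query exceeds a threshold. What is new here, to our knowledge, is to put $N$ inside the offsets. The function is then homogeneous, and the separate piece, the threshold, and the case analysis all disappear.

Childs~\cite{Chi26} and Augustino et al.~\cite{ACF26} recently proved quantum lower bounds for convex optimization that are nearly linear in $n$. Those results use Fourier-analytic methods and concern the dependence on the dimension rather than on $1/\eps$.

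\subsection{Paper organization}

\Cref{sec:prelim} records two elementary facts about convexity. \Cref{sec:lb} contains the whole proof, which uses none of the results cited above. \Cref{sec:open} lists open problems.

\section{Convex optimization preliminaries}
\label{sec:prelim}

A vector $s$ is a \emph{subgradient} of $f$ at $x$ if $f(x')\ge f(x)+\dotp{s}{x'-x}$ for all $x'\in\R^n$. Let $S\subseteq B(\vec 0,L)$ be nonempty and compact, and let $f(x)=\max_{s\in S}\dotp sx$. Then $f$ is convex and $L$-Lipschitz on $\R^n$. Any $s\in S$ attaining the maximum at $x$ is a subgradient there, because $f(x')\ge\dotp{s}{x'}=f(x)+\dotp{s}{x'-x}$.

We also use that a nonempty compact convex set has a unique shortest vector. (The midpoint of two distinct shortest vectors would be shorter.) This will be our rule for breaking ties.

\section{Quantum lower bound}
\label{sec:lb}

We restate the theorem before proving it.

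\QLB*

Fix $k$ and $n$ as in the statement, and set $\gamma\defeq1/k$. We work with $2$-Lipschitz functions and the unit ball, and rescale at the end.

\subsection{Function family and basic properties}

Let $V=(v_1,\ldots,v_k)$ be an orthonormal tuple in $\R^n$. For $0\le t\le k$, define
\begin{equation}
  K_t\defeq\bigl\{y\in B(\vec 0,1) : |\dotp{v_i}{y}|\le\gamma/2\text{ for all }i\le t\bigr\}
  \quad\text{and}\quad
  N_t(x)\defeq\max_{y\in K_t}\dotp yx .
\end{equation}
The sets $K_0\supseteq K_1\supseteq\cdots\supseteq K_k$ are compact and convex and contain $\vec 0$. Let $y_t(x)$ be the shortest vector attaining the maximum in $N_t(x)$.

\begin{definition}[Hard function family]\label{def:family}
For $t\in[k]$ and $x\in\R^n$, let
\begin{equation}
  f_t(x)\defeq\max_{i\in[t]}\bigl\{\dotp{v_i}{x}+(k+1-i)\gamma N_t(x)\bigr\}
  \quad\text{and}\quad
  g_t(x)\defeq v_{j}+(k+1-j)\gamma\,y_t(x),
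\end{equation}
where $j$ is the least index attaining the maximum. The hard function is $f_V\defeq f_k$, and its subgradient oracle is $g_V\defeq g_k$.
\end{definition}

Note that $N_t$, $y_t$, $f_t$, and $g_t$ depend only on $v_1,\ldots,v_t$.

\begin{lemma}[Properties of $f_V$]\label{lem:basic}
The function $f_V$ is convex and $2$-Lipschitz on $\R^n$, and $g_V(x)$ is a subgradient of $f_V$ at $x$. The minimum of $f_V$ over $B(\vec 0,1)$ is at most $-1/(2\sqrt k)$.
\end{lemma}

\begin{proof}
All the weights $(k+1-i)\gamma$ lie in $(0,1]$. Hence $f_V(x)$ is the maximum of $\dotp sx$ over the vectors $s=v_i+(k+1-i)\gamma y$ with $i\in[k]$ and $y\in K_k$. These have norm at most $2$, and $g_V(x)$ attains the maximum. The first sentence now follows from \Cref{sec:prelim}.

Let $\tilde x\defeq-\frac1{\sqrt k}\sum_i v_i$, a unit vector. Every $y\in K_k$ has $\dotp{y}{\tilde x}\le\frac{k\gamma}{2\sqrt k}=\frac1{2\sqrt k}$. So $N_k(\tilde x)\le\frac1{2\sqrt k}$, and $f_V(\tilde x)\le-\frac1{\sqrt k}+\frac1{2\sqrt k}=-\frac1{2\sqrt k}$.
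\end{proof}

\subsection{Probabilistic facts about the function family}

From now on $V$ is a uniformly (Haar) random orthonormal tuple.\footnote{The maps in \Cref{def:family} are semialgebraic in $(V,x)$, so the events below are measurable.} Given $v_1,\ldots,v_{t-1}$, each $v_j$ with $j\ge t$ is then uniform on the unit sphere of their orthogonal complement. We need the standard bound on spherical caps, and include its proof from \cite[Lemma 2.2]{Bal97}.

\begin{proposition}\label{prop:cap}
Let $P$ be the orthogonal projector onto an $m$-dimensional subspace of $\R^n$, and let $v$ be a uniformly random unit vector in that subspace. For every $w\in\R^n$ and $0<c\le1/2$,
\begin{equation}
  \Pr\bigl(|\dotp vw|>c\norm{Pw}\bigr)\le 2e^{-mc^2/2}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\dotp vw=\dotp{v}{Pw}$, we may assume that $w$ is a unit vector in the subspace. Then $\Pr(\dotp vw>c)$ is the fraction of the $m$-dimensional unit ball filled by the points $rv$ with $r\in[0,1]$ and $\dotp vw>c$. Such a point satisfies $\norm{rv-cw}^2\le r^2-2rc^2+c^2\le1-c^2$, where the last step follows by checking $r=0$ and $r=1$ and using convexity in $r$. So the fraction is at most $(1-c^2)^{m/2}\le e^{-mc^2/2}$. The same holds for $-w$.
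\end{proof}

Call a point $x\in\R^n$ \emph{$t$-good} if
\begin{equation}
  f_V(x)=f_t(x),\qquad g_V(x)=g_t(x),\qquad\text{and}\qquad f_V(x)\ge0,
\end{equation}
and \emph{$t$-bad} otherwise. At a $t$-good point the oracle's answer can be computed from $v_1,\ldots,v_t$, and the function value is well above the minimum. The next lemma is the heart of the proof.

\begin{lemma}[One vector at a time]\label{lem:hide}
Let $t\in[k]$ and $x\in\R^n$. Conditioned on any values of $v_1,\ldots,v_{t-1}$, the point $x$ is $t$-bad with probability at most $1/(64k^3)$.
\end{lemma}

\begin{proof}
Let $P$ project onto the orthogonal complement of $v_1,\ldots,v_{t-1}$, and let $y\defeq y_{t-1}(x)$ and $N\defeq N_{t-1}(x)$. All three are fixed by the conditioning. Since $K_{t-1}$ contains every unit vector in the range of $P$, we have $\norm{Px}\le N$. Also $\norm{Py}\le1$. Apply \Cref{prop:cap} to $y$ and to $x$, with $c=\gamma/2$ and $m>n-k\ge32k^2\ln(4k)$. By a union bound,
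\begin{equation}\label{eq:event}
  |\dotp{v_j}{y}|\le\gamma/2
  \quad\text{and}\quad
  |\dotp{v_j}{x}|\le\gamma N/2
  \qquad\text{for all }j\ge t,
\end{equation}
except with probability $4k\,e^{-m/(8k^2)}\le 4k/(4k)^4=1/(64k^3)$. We show that \eqref{eq:event} makes $x$ a $t$-good point.

The first inequality in \eqref{eq:event} says that $y\in K_k$. As $y$ is the shortest maximizer of $\dotp{\cdot}{x}$ over $K_{t-1}$, it is also the shortest maximizer over the subsets $K_t$ and $K_k$, both of which contain it. Therefore
\begin{equation}\label{eq:same}
  y_t(x)=y_k(x)=y\quad\text{and}\quad N_t(x)=N_k(x)=N.
\end{equation}
In particular, the terms in the maximum defining $f_t(x)$ are the first $t$ terms in the one defining $f_V(x)$. By the second inequality in \eqref{eq:event}, the $t$-th term satisfies
\begin{equation}
  \dotp{v_t}{x}+(k+1-t)\gamma N\ \ge\ (k-t+\tfrac12)\gamma N\ \ge\ 0,
\end{equation}
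while for $j>t$ the $j$-th term satisfies
\begin{equation}
  \dotp{v_j}{x}+(k+1-j)\gamma N\ \le\ (k-t+\tfrac12)\gamma N .
\end{equation}
So $f_V(x)=f_t(x)\ge0$, and the two maxima have the same least maximizing index. Together with \eqref{eq:same}, this gives $g_V(x)=g_t(x)$.
\end{proof}

\subsection{Quantum query model}

An algorithm has a workspace and a query register. The basis states $\ket x$ of the query register range over a finite set of points of $\R^n$. The algorithm chooses this set, so its points may have any precision and any length. The oracle for a pair $(f,g)$ is the unitary
\begin{equation}\label{eq:oracle}
  \sum_x\ket x\bra x\otimes W\bigl(x,f(x),g(x)\bigr),
\end{equation}
where $W$ is a fixed measurable map to unitaries on the workspace. The oracle of \cite{GKNS21a}, which XORs $b$-bit representations of $f(x)$ and $g(x)$ into the workspace, has this form for every $b$. So do its controlled version and the oracles that return only one of the two answers.

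A $T$-query algorithm starts in $\ket0$ and applies fixed unitaries $U_0,\ldots,U_T$, with an oracle call between each consecutive pair. Without loss of generality, it then measures the query register and outputs the result. We write $O_t$ for the oracle \eqref{eq:oracle} of $(f_t,g_t)$, so that $O_k$ is the true oracle.

\subsection{Lower bound}

We compare the true run of the algorithm with a run in which the $t$-th query is answered by $O_t$.

\begin{lemma}[Fewer than $k$ queries do not find a negative value]\label{lem:hybrid}
Let $x$ be the output of an algorithm that makes $T<k$ queries to $O_k$. Then $\Pr(f_V(x)<0)\le1/(16k)$, where the probability is over $V$ and the measurement.
\end{lemma}

\begin{proof}
Let $\psi_0=\phi_0\defeq U_0\ket0$, and for $t\in[T]$ let
\begin{equation}
  \psi_t\defeq U_tO_k\psi_{t-1}\quad\text{and}\quad\phi_t\defeq U_tO_t\phi_{t-1}.
\end{equation}
For $t\in[T+1]$, let $\Pi_t$ project the query register onto the $t$-bad points, and let $a_t\defeq\norm{\Pi_t\phi_{t-1}}$. Thus $a_t^2$ is the probability that measuring the query register of $\phi_{t-1}$ gives a $t$-bad point. The state $\phi_{t-1}$ depends only on $v_1,\ldots,v_{t-1}$. Conditioning on these vectors and applying \Cref{lem:hide} to each measurement outcome gives
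\begin{equation}\label{eq:small}
  \E_V\bigl(a_t^2\bigr)\le\frac1{64k^3}.
\end{equation}

The oracles $O_k$ and $O_t$ agree on $t$-good points, so for $t\in[T]$,
\begin{equation}
  \psi_t-\phi_t=U_tO_k(\psi_{t-1}-\phi_{t-1})+U_t(O_k-O_t)\Pi_t\phi_{t-1}.
\end{equation}
Hence $\norm{\psi_t-\phi_t}\le\norm{\psi_{t-1}-\phi_{t-1}}+2a_t$, and so $\norm{\psi_T-\phi_T}\le2(a_1+\cdots+a_T)$.

Every point with $f_V(x)<0$ is $(T+1)$-bad. For a given $V$, the probability of outputting such a point is therefore at most
\begin{equation}
  \norm{\Pi_{T+1}\psi_T}^2\le\bigl(a_{T+1}+\norm{\psi_T-\phi_T}\bigr)^2
  \le4\Bigl(\sum_{t=1}^{T+1}a_t\Bigr)^2\le4k\sum_{t=1}^{T+1}a_t^2,
\end{equation}
using Cauchy--Schwarz and $T+1\le k$. By \eqref{eq:small}, the expectation of this is at most $4k^2/(64k^3)=1/(16k)$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Take the functions $F_V(x)\defeq\frac{GR}2f_V(x/R)$, with subgradient oracles $\frac G2g_V(x/R)$. By \Cref{lem:basic}, each $F_V$ is convex and $G$-Lipschitz, and its minimum over $B(\vec 0,R)$ is at most $-GR/(4\sqrt k)$. Our choice of $k$ gives $\eps\le GR/(5\sqrt k)$, so every correct output $x$ has $f_V(x/R)<0$.

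An algorithm querying $F_V$ becomes one querying $f_V$ when we relabel each point $x$ as $x/R$ and absorb the scale factors into $W$. If it makes fewer than $k$ queries, then by \Cref{lem:hybrid} its success probability is at most $1/(16k)$ on average over $V$, and hence for some $V$.
\end{proof}

\paragraph{Parallel queries.}
The same proof applies when the algorithm makes $Q$ simultaneous queries in each round. Let the query register hold a $Q$-tuple of points, and call a tuple $t$-bad if one of its entries is. This multiplies the failure probability in \Cref{lem:hide} by at most $Q$, which is compensated by taking $n\ge33k^2\ln(4kQ)$. In that dimension, $k$ rounds are necessary. For $Q=\mathrm{poly}(n)$ this allows $k$ of order $\sqrt{n/\log n}$, compared with $\sqrt{n/\log^3n}$ in the classical bound of \cite[Theorem 1]{BJLLS19}.

\section{Open problems}
\label{sec:open}

We end with two questions that our proof does not answer.
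\begin{enumerate}
\item Randomized algorithms need $\Omega(1/\eps^2)$ queries already in dimension $O(1/\eps^2)$~\cite{GKNS21a}. Is the same true of quantum algorithms? An argument that also applies to polynomially many parallel queries, as ours does, cannot go polynomially below dimension $1/\eps^4$, because $O(n^{1/4}/\eps)$ parallel rounds suffice~\cite{DBW12}.
\item The lower bounds of \cite{GKNS21b} for smooth functions start from Nemirovski's function with $k\approx n^{1/3}$. Can a smoothed version of \eqref{eq:template} give the same bounds in smaller dimension?
\end{enumerate}

\end{document}
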